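\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the Tchebotarev theorems]{A short proof of the
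Tchebotarev theorems for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Checcoli and D\`ebes showed that each cyclic subgroup of the Galois group of a
regular function field extension is the group of an unramified local
specialization, provided the base field is finite, or is PAC with enough cyclic
extensions, or has a good place with such a residue field. We give a short proof
that needs neither the Weil or Lang--Weil estimates nor the good reduction of
twisted covers. Points over finite fields are found by comparing degrees in one
linear equivalence, supplied by Riemann's inequality. The same argument gives
the strict form of the theorem over number fields, for any branch locus. An
example shows that over $\Qq_p$ the reduction hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the existence of specializations of a function field
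extension with a prescribed cyclic Galois group.

Let $B$ be a smooth projective geometrically integral variety over a field $K$,
and let $F/K(B)$ be a finite regular Galois extension of group $G$. Following
Checcoli and D\`ebes \cite{CD}, one says that $F/K(B)$ has the \emph{Tchebotarev
existence property} if each cyclic subgroup $\langle g\rangle$ of $G$ is the
group of an unramified specialization over some local field
(definition \ref{def:tch}). Their main result, restated below as theorem
\ref{thm:main}, establishes the property over finite fields, over PAC fields
with cyclic extensions of all degrees, and over fields having a good place with
a residue field of one of these two kinds.

The proof in \cite{CD} rests on the work of D\`ebes and Ghazi \cite{DG}. The
cover is twisted by a cyclic extension of the base field, Grothendieck's theory
of tame covers shows that the twisted cover has good reduction, and points over
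finite fields come from the Lang--Weil estimates, hence from the Riemann
hypothesis for curves. The later short proofs of the finite field case, by
Kosters \cite{Ko} and Meagher \cite{Me}, also twist and then quote the Weil or
Lang--Weil estimates. There is an analytic route as well, through zeta and
$L$-functions \cite{Se}, which treats one finite field at a time.

We make two simplifications. The main one concerns finite fields, where the
problem is to solve $\Fr_q(x)=gx$ on a curve $C$. By Riemann's inequality there
is a function on $C\times C$ that vanishes on a horizontal fiber and has poles
only on the diagonal and on vertical fibers. Its restriction to the graph of
$g^{-1}\Fr_q$ has at least $q-O(1)$ zeros, and so as many poles. All but $O(1)$
of these poles lie on the diagonal, that is, at solutions of the equation. This
is lemma \ref{lem:key}. It replaces the Riemann hypothesis, the Lang--Weil
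estimates and the twist. It gives no density statement, but the theorem asks for
none. Over a number field one function serves for almost all primes, which
yields the strict form of the theorem.

The second simplification concerns good places. We solve the problem over the
residue field first and then lift a point of the \emph{base}. No twisted cover
has to be reduced, and all that needs proof about the reduction of the given
cover is its irreducibility (lemma \ref{lem:irr}).

Several ideas are borrowed. Intersecting the graph of Frobenius with the
diagonal is Weil's method (see \cite{MT}), and auxiliary functions built from
the Riemann--Roch theorem are those of Stepanov and Bombieri \cite{Bo}.
Bombieri's function vanishes on the diagonal and gives an upper bound, from
which a lower bound is deduced through a Galois closure over $\Pp^1$. Putting a
pole on the diagonal gives the lower bound directly; we do not know a reference
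for this variant. The few lines on PAC fields are the usual field crossing, or
twisting, argument \cite{FJ}, \cite{De}, as in \cite{CD}. The proof of lemma
\ref{lem:irr} is extracted from Grothendieck's treatment of the specialization
of the tame fundamental group \cite[X, XIII]{SGA1}.

\S\ref{sec:property} contains the definitions and lists the textbook results
that we use. The theorem is stated and proved in \S\ref{sec:main}, along with
its consequences for number fields and rational function fields. In
\S\ref{sec:question} we answer a question from \cite{CD} about $\Qq_p$.

\section{The Tchebotarev property}\label{sec:property}

\subsection{Preliminaries}

\subsubsection{Covers and Frobenius subgroups}
Let $G$ be a finite group. By a \emph{$G$-cover} over a ring $R$ we mean a
finite \'etale $G$-torsor $f:V\to U$, with $U$ smooth and quasi-projective over
$R$, of positive relative dimension. A $G$-cover over a field $k$ is
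\emph{regular} if $V$ is geometrically irreducible.

Let $t\in U(k)$ and let $y$ be a closed point of $V$ above $t$. The extension
$k(y)/k$ is the \emph{specialization} at $t$. It is Galois, and its group is the
stabilizer of $y$ in $G$, which is called a \emph{Frobenius subgroup} at $t$.
Changing $y$ conjugates this subgroup. If $k$ is a complete valued field, $t$ is
\emph{unramified} when $k(y)/k$ is; for the trivial valuation this is no
condition.

A field $k$ is \emph{PAC} if every geometrically integral $k$-variety has a
$k$-rational point.

\subsubsection{Classical tools}
Besides Hensel's lemma, Galois descent of vector spaces and basic commutative
algebra, the proof of the theorem uses the following five facts. The last three
are needed only for good places.

\smallskip\noindent
(Riemann) \emph{On a smooth projective geometrically integral curve of genus
$\gamma$ over a field, a divisor of degree $\geq\gamma$ is linearly equivalent
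to an effective divisor} \cite[chapter 3]{FJ}.

\smallskip\noindent
(Bertini) \emph{Let $V$ be a smooth geometrically irreducible variety of
dimension $\geq2$ over an infinite field and let $V\to\Aa^e$ be an unramified
morphism. The preimage of a general hyperplane is smooth, geometrically
irreducible and of codimension $1$} \cite[th\'eor\`eme 6.3]{Jo}.

\smallskip\noindent
(Zariski) \emph{If $Y$ is projective over a noetherian ring $A$ and
$H^0(Y,\cO_Y)=A$, the fibers of $Y\to\Spec A$ are connected}
\cite[III.11.3]{Ha}.

\smallskip\noindent
(Purity) \emph{The normalization of a regular integral noetherian scheme $Y$ in
a finite separable extension of its function field is \'etale over $Y$ as soon
as it is unramified above the points of codimension $1$} \cite[X.3.1]{SGA1}.

\smallskip\noindent
(Abhyankar) \emph{Let $k'/k$ be a finite extension of discretely valued fields
whose ramification index $n$ is invertible in the residue field. If $L/k$ is
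Galois of degree $n$, then $Lk'/k'$ is unramified} \cite[Tag 0BRM]{St}.

\subsection{The property}\label{ssec:property}
Let $K$ be a field with a \emph{localization set} $\mathcal M$, that is, a set
of discrete valuations of $K$; the trivial valuation, written $0$, is allowed. A
\emph{local field} is a finite extension $k_v$ of the completion $K_v$ at some
$v\in\mathcal M$. The residue field of $K_v$ is written $\kappa_v$.

Throughout, $B$ is a smooth projective geometrically integral $K$-variety of
positive dimension, and $F/K(B)$ is a finite Galois extension of group $G$ that
is regular, meaning $F\cap\overline K=K$. Let $D\subset B$ be the branch locus
and put $U=B\setminus D$. The normalization $f:V\to U$ of $U$ in $F$ is a
regular $G$-cover over $K$.

\begin{definition}[{\cite[definition 2.4]{CD}}]\label{def:tch}
The extension $F/K(B)$ has the \emph{Tchebotarev existence property} if, for
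each $g\in G$, the group $\langle g\rangle$ is a Frobenius subgroup at an
unramified point of $U(k_v)$, for some local field $k_v$. The property is
\emph{strict} if one can always choose $k_v=K_v$.
\end{definition}

\subsection{Two sources of Frobenius subgroups}

\begin{lemma}\label{lem:frob}
{\rm (a)} Let $f:V\to U$ be a $G$-cover over a field $k$ and let $E/k$ be a
Galois extension whose group is topologically generated by $\sigma$. If
$x\in V(E)$ and $g\in G$ satisfy $\sigma x=gx$, then $f(x)\in U(k)$ and
$\langle g\rangle$ is a Frobenius subgroup at $f(x)$.

\smallskip\noindent
{\rm (b)} Let $\cV\to\cU$ be a $G$-cover over a complete discrete valuation ring
$A$ with fraction field $k$ and residue field $\kappa$. A Frobenius subgroup at
a point of $\cU(\kappa)$ is also a Frobenius subgroup at an unramified point of
$\cU(k)$.
\end{lemma}

\begin{proof}
(a) The point $f(x)$ is fixed by $\sigma$. Since $\sigma$ and $g$ commute, the
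conjugates of $x$ over $k$ are the points $g^ix$. As $G$ acts freely, the
stabilizer of this set is $\langle g\rangle$.

(b) By smoothness and Hensel's lemma the point lifts to $t\in\cU(A)$. The fiber
above $t$ is finite \'etale over $A$, so it is a disjoint union of spectra of
unramified extensions of $A$. Each of these consists of one closed point and one
generic point, which therefore have the same stabilizer in $G$.
\end{proof}

\section{Base fields with the Tchebotarev property}\label{sec:main}

\subsection{Statements}
The notation is that of \S\ref{ssec:property}. The following is
\cite[theorem 3.1]{CD}; good places are recalled in definition \ref{def:good}.

\begin{theorem}[Checcoli--D\`ebes]\label{thm:main}
Each of the following conditions implies the Tchebotarev existence property for
$F/K(B)$:

\smallskip\noindent
{\rm (a)} $K$ is PAC with cyclic extensions of all degrees, and
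$\mathcal M=\{0\}$;

\smallskip\noindent
{\rm (b)} $K$ is finite, and $\mathcal M=\{0\}$;

\smallskip\noindent
{\rm (c)} some non-trivial $v\in\mathcal M$ is good for $F/K(B)$, and $\kappa_v$
is either finite or PAC with cyclic extensions of all degrees.
\end{theorem}

\begin{addendum}\label{add:strict}
The property is strict in case {\rm (a)}, and in case {\rm (c)} when $\kappa_v$
is PAC.
\end{addendum}

\begin{corollary}\label{cor:global}
The Tchebotarev existence property also holds if

\smallskip\noindent
{\rm (a)} $K$ is a number field, with all its finite places;

\smallskip\noindent
{\rm (b)} $K=\kappa(\theta)$ is a rational function field, with its places of
degree $1$, and $\kappa$ is PAC with cyclic extensions of all degrees;

\smallskip\noindent
{\rm (c)} $K=\kappa(\theta)$, with all its places, and $\kappa$ is finite.

\smallskip\noindent
It is strict in cases {\rm (a)} and {\rm (b)}.
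\end{corollary}

These statements cover corollary 3.2 and addendum 3.3 of \cite{CD}; on the set
of places in the last case, see \S\ref{sec:question}. Some hypotheses made there
are not needed: the PAC fields may be imperfect, and corollary \ref{cor:global}
has no condition on $D$ or on the characteristic.

\subsection{Proof of theorem \ref{thm:main} and addendum \ref{add:strict}}
Cases (a) and (b) are contained in the next proposition. Case (c) will follow by
applying it over the residue field.

\begin{proposition}\label{prop:residue}
Let $V\to U$ be a regular $G$-cover over a field $k$ and let $g\in G$.

\smallskip\noindent
{\rm (a)} If $k$ is PAC and has a cyclic extension $E$ whose degree is the order
of $g$, then $\langle g\rangle$ is a Frobenius subgroup at a point of $U(k)$.

\smallskip\noindent
{\rm (b)} If $k$ is finite, then $\langle g\rangle$ is a Frobenius subgroup at a
point of $U(k')$, for some finite extension $k'/k$.
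\end{proposition}

\subsubsection{PAC fields}
Shrink $U$ so that $V=\Spec R$ is affine. Let a generator $\sigma$ of
$\Gal(E/k)$ act semilinearly on $R\otimes_kE$ through $\tau=g^*\otimes\sigma$,
and let $R'$ be the ring of invariants. By Galois descent
$R'\otimes_kE=R\otimes_kE$. So $\Spec R'$ is a geometrically integral
$k$-variety, and there is a $k$-homomorphism $R'\to k$. Its $E$-linear extension
$\xi:R\otimes_kE\to E$ satisfies $\xi\circ\tau=\sigma\circ\xi$. The restriction
of $\xi$ to $R$ is thus a point $x\in V(E)$ with $gx=\sigma x$, and lemma
\ref{lem:frob} (a) gives proposition \ref{prop:residue} (a). \qed

\subsubsection{Finite fields}\label{sssec:finite}
For a curve $C$, write $\Delta$ for the diagonal of $C\times C$ and $p_1,p_2$
for the two projections. Over $\Ff_q$, write $\Fr_q:C\to C$ for the Frobenius
morphism. It has degree $q$ and acts on $C(\overline{\Ff}_q)$ as the canonical
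generator of $\Gal(\overline{\Ff}_q/\Ff_q)$.

\begin{lemma}\label{lem:key}
Let $C$ be a smooth projective geometrically integral curve over a field $k$.

\smallskip\noindent
{\rm (a)} There are an integer $m\geq1$, effective divisors $W$ and $P\neq0$ on
$C$, and an effective divisor $Z$ on $C\times C$, with a linear equivalence
\begin{equation}\tag{$*$}
m\Delta+p_1^*W\ \sim\ p_2^*P+Z .
\end{equation}

\noindent
{\rm (b)} Suppose that $k=\Ff_q$ and that such an equivalence is given. For any
automorphism $g$ of $C$, the number $N$ of points $x\in C(\overline k)$ with
$\Fr_q(x)=gx$ satisfies
\[
m(N+1)+\deg W\ \geq\ q .
\]
\end{lemma}

\begin{proof}
(a) Let $\gamma$ be the genus, $P$ any closed point, and $m=\gamma+\deg P$. The
generic fiber of $p_1$ is a curve of genus $\gamma$ over $k(C)$, on which
$m\Delta-p_2^*P$ has degree $\gamma$. By (Riemann), there is a non-zero rational
function $h$ on $C\times C$ such that all negative components of
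$\dv(h)+m\Delta-p_2^*P$ lie in closed fibers of $p_1$. Adding a suitable
$p_1^*W$ gives an effective divisor $Z$.

(b) Work over $\overline k$. The morphism $\phi=g^{-1}\circ\Fr_q$ is purely
inseparable of degree $q$ and has $N$ fixed points. Its graph $\Gamma\simeq C$
meets $\Delta$ transversally: if $u$ is a uniformizer at a fixed point, then
$u\circ\phi$ vanishes there to order $q>1$, so $u-u\circ\phi$ vanishes to order
$1$. If $\Gamma$ is not a component of $Z$, restrict $(*)$ to $\Gamma$ and take
degrees:
\[
mN+\deg W\ \geq\ q\deg P\ \geq\ q .
\]
If $\Gamma$ is a component of $Z$, restrict $(*)$ instead to a general curve
$C\times\{y\}$. On it $\Gamma$ cuts the divisor $\phi^*(y)$, of degree $q$, and
so $m+\deg W\geq q$.
\end{proof}

We now prove proposition \ref{prop:residue} (b). Shrink $U$ and embed it in an
affine space. Apply (Bertini) $\dim V-1$ times over $\overline k$; the
hyperplanes are defined over a finite extension of $k$. Since Frobenius
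subgroups at $t$ depend only on the fiber above $t$, we may thus assume that $U$
and $V$ are curves.

Let $C$ be the smooth completion of $V$, to which $g$ extends, and let $r$ be
the number of geometric points of $C\setminus V$. Fix an equivalence $(*)$. It
remains valid over each extension $\Ff_q$ of $k$. As soon as
\begin{equation}\tag{$**$}
q>m(r+1)+\deg W,
\end{equation}
lemma \ref{lem:key} (b) gives $N>r$. Some solution of $\Fr_q(x)=gx$ then lies in
$V$, and by lemma \ref{lem:frob} (a) the group $\langle g\rangle$ is a Frobenius
subgroup at a point of $U(\Ff_q)$. \qed

\subsubsection{Good places}
Let $v$ be non-trivial, $A$ the valuation ring of $K_v$ and $\pi$ a uniformizer.
Put $n=|G|$ and $L=FK_v$. By regularity, $L/K_v(B)$ is Galois of group $G$ and
$K_v$ is algebraically closed in $L$. A subscript $0$ denotes the special fiber
of an $A$-scheme.

\begin{definition}[{\cite[definition 3.5]{CD}}]\label{def:good}
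The place $v$ is \emph{good} for $F/K(B)$ if $n$ is invertible in $A$ and
$B_{K_v}$ has an integral smooth projective $A$-model $\cB$ with the following
two properties:

\smallskip\noindent
(i) the components of the closure $\cD$ of $D$ in $\cB$ are smooth over $A$, and
$\cD+\cB_0$ is a divisor with regular components and normal crossings;

\smallskip\noindent
(ii) the normalization $\cX$ of $\cB$ in $L$ is unramified above the generic
point of $\cB_0$.
\end{definition}

Assume $v$ is good and put $\cU=\cB\setminus\cD$. By (ii) and (Purity), the part
$\cV\to\cU$ of $\cX\to\cB$ above $\cU$ is a $G$-cover over $A$. Its generic
fiber is $V_{K_v}\to U_{K_v}$, and $\cV_0$ is a non-empty open subset of
$\cX_0$.

\begin{lemma}\label{lem:irr}
The special fiber $\cX_0$ is geometrically irreducible.
\end{lemma}

\begin{proof}
Finite unramified extensions of $A$ preserve the hypotheses and commute with
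normalization, so it is enough to show that $\cX_0$ is irreducible. The ring
$H^0(\cX,\cO_{\cX})$ is finite over $A$ and contained in $L$, hence equal to
$A$. By (Zariski), $\cX_0$ is connected. It remains to see that each point
$x\in\cX_0$ lies on only one irreducible component.

Let $O$ be the local ring of $\cB$ at the image of $x$, and let
$t_1,\dots,t_s\in O$ be equations of the components of $\cD$ through that point.
By (i), $\pi,t_1,\dots,t_s$ are part of a regular system of parameters of $O$.
Hence
\[
O'=O[u_1,\dots,u_s]/(u_1^n-t_1,\dots,u_s^n-t_s)
\]
is a regular local ring in which $\pi,u_1,\dots,u_s$ are part of a regular
system of parameters. In particular $O'/\pi O'$ is regular.

Let $L'$ be a compositum of $L$ and the fraction field of $O'$, and let
$S\subset S'$ be the integral closures of $O$ in $L$ and $L'$. Then $S'$ is
unramified above each height one prime of $O'$. For the primes $(u_i)$ this is
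(Abhyankar), and the other ones lie above $\cU$, where $L$ is already
unramified. By (Purity), $S'$ is \'etale over $O'$, so $S'/\pi S'$ is regular.

View $x$ as a prime of $S$ and choose a prime $x'$ of $S'$ above it. Regular
local rings are domains, so there is a smallest prime $\mathfrak q'$ of $S'$
with $\pi\in\mathfrak q'\subset x'$. As $S$ is normal, the going-down theorem
shows that each prime $\mathfrak q$ of $S$ with $\pi\in\mathfrak q\subset x$
lies below a prime contained in $x'$. Hence
$\mathfrak q\supset\mathfrak q'\cap S$, and $\mathfrak q'\cap S$ defines the
only component of $\cX_0$ through $x$.
\end{proof}

Case (c) of the theorem follows. By lemma \ref{lem:irr} the $G$-cover
$\cV_0\to\cU_0$ is regular. By proposition \ref{prop:residue}, each
$\langle g\rangle$ is a Frobenius subgroup at a point of $\cU_0(\kappa')$, where
$\kappa'=\kappa_v$ in the PAC case and $\kappa'$ is a finite extension of
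$\kappa_v$ in the finite case. Let $k_v/K_v$ be the unramified extension with
residue field $\kappa'$, and apply lemma \ref{lem:frob} (b) over its valuation
ring. In the PAC case $k_v=K_v$, which completes the proof of the addendum as
well. \qed

\subsection{Proof of corollary \ref{cor:global}}
Let $R$ be the ring of integers of $K$ in case (a), and $R=\kappa[\theta]$ in
cases (b) and (c). We spread out \cite[\S8, 9.7.7, 17.7.8]{EGA}: after a
non-zero element of $R$ is inverted, $V\to U$ extends to a $G$-cover
$\cV\to\cU$ over $R$ whose fibers are all regular $G$-covers. In cases (b) and
(c) the set $\mathcal M$ is infinite, so one of its places is a prime of $R$.
Proposition \ref{prop:residue} and lemma \ref{lem:frob} (b) apply at that place
as above.

In case (a), first use (Bertini) over $K$ to assume that $V$ is a curve. Take
$C$, $r$, the equivalence $(*)$ and the function $h$ that defines it as in
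\S\ref{sssec:finite}, all over $K$. After inverting a further element of $R$, we
may assume that

\smallskip\noindent
-- $\cV$ is open in a smooth projective $R$-curve $\cC$ with geometrically
irreducible fibers, and misses $r$ geometric points of each fiber;

\smallskip\noindent
-- the divisor of $h$ on $\cC\times_R\cC$ has no component in a closed fiber
over $R$.

\smallskip\noindent
Taking closures of the divisors in $(*)$ and restricting them to a closed fiber
gives an equivalence $(*)$ there, with the same $m$ and $\deg W$. All but
finitely many places $v$ satisfy $(**)$ with $q=|\kappa_v|$. For these, each
$\langle g\rangle$ is a Frobenius subgroup at a point of $\cU(\kappa_v)$, hence
at an unramified point of $U(K_v)$ by lemma \ref{lem:frob} (b). \qed

\section{A question on $p$-adic fields}\label{sec:question}

It is asked in \cite[\S3.1.3]{CD} whether every finite regular Galois extension
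over $\Qq_p$ has the Tchebotarev existence property, the place being good or
not. The answer is negative. The example below is a two-equation variant of one
by D\`ebes and Haran \cite[example 5.2]{DH}, which is used in \cite{CD} to
exclude the strict property.

\begin{proposition}\label{prop:example}
Suppose that $a\in K^\times$ satisfies $v(a)>0$ for all $v\in\mathcal M$. Let
$F=K(T)(y,z)$, where
\[
y^2+y=aT,\qquad z^2+z=a/T .
\]
Then $F/K(T)$ is regular and Galois of group $(\Zz/2\Zz)^2$, and it does not
have the Tchebotarev existence property.
\end{proposition}

\begin{proof}
Both equations are separable. Over $\overline K$, the first is ramified at
$\infty$, while the second is ramified at $0$ and not at $\infty$. So they
define distinct quadratic extensions of $\overline K(T)$, which gives the first
assertion. Let $k_v$ be a local field and $t\in k_v^\times$ an unbranched point.
One of $at$ and $a/t$ has positive valuation, and by Hensel's lemma the
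corresponding equation has two distinct roots in $k_v$. So the Frobenius
subgroup at $t$ fixes $y$ or fixes $z$. It never contains the element of $G$
that moves both.
\end{proof}

For $\Qq_p$, take $a=p$. The proposition also explains the set of places in
corollary \ref{cor:global} (c). The default localization set of $\Ff_q(\theta)$
in \cite{CD} consists of the places of degree $1$, whereas the proof of
corollary 3.2 there uses infinitely many places. More places are indeed needed,
as one sees by taking $q$ odd and $a=b/(1+b^2)$ with $b=\theta^q-\theta$.

\end{document}
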